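\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}

\title[Counterexamples to recovery of the conformal class]{Counterexamples to recovery of the conformal class in the Lorentzian Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirichlet-to-Neumann map of the wave operator, given on the whole boundary and for all times, does not determine the conformal class of a Lorentzian metric. We show that this is so even if every point can be reached from the boundary and can send a signal back to it. Our metrics are smooth and independent of time, and they come in continuous families. They exist over a spherical shell in $\R^n$, $n\ge 2$, and over every compact manifold with boundary that contains a non-separating two-sided closed hypersurface or has disconnected boundary. Klein--Gordon and Maxwell fields do not distinguish them either.
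\end{abstract}

\maketitle

\section{Introduction}

We show that boundary measurements of linear waves need not determine the light cones of a spacetime. Let $M$ be a smooth, compact and connected manifold of dimension $n\ge 2$ with nonempty boundary, and put
\[
\M=\R\times M,\qquad \Sigma=\R\times\p M .
\]
All our Lorentzian metrics on $\M$ have the form
\begin{equation}\label{metric}
g=-dt^2+\gamma_{jk}\,(dx^j-W^jdt)(dx^k-W^kdt),
\end{equation}
where $\gamma$ is a smooth Riemannian metric on $M$, and $W$ is a smooth vector field on $M$ that vanishes near $\p M$. Such metrics model waves in a medium flowing with the steady velocity $W$, see \cite{Unruh}. We have
\[
g(dt,dt)=-1,\qquad g(\p_t,\p_t)=|W|_\gamma^2-1 .
\]
Thus $t$ is a proper temporal function and $\Sigma$ is timelike. The Killing field $\p_t$ is timelike exactly where the flow is slower than the waves.

Write $\square_gu=-|g|^{-1/2}\p_a(|g|^{1/2}g^{ab}\p_bu)$. For $u_0\in C_0^\infty(\Sigma)$ the problem
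\begin{equation}\label{ibvp}
\begin{cases}
\square_gu=0&\text{in }\M,\\
u=u_0&\text{on }\Sigma,\\
u=0&\text{for }t\ll0
\end{cases}
\end{equation}
has a unique smooth solution \cite[Th.~24.1.1]{H3}. With $\nu$ the outward unit normal, the Dirichlet-to-Neumann map (DN map) is
\[
\Lambda_g:C_0^\infty(\Sigma)\to C^\infty(\Sigma),\qquad \Lambda_gu_0=\p_\nu u|_\Sigma .
\]
The Lorentzian Calder\'on problem asks for the recovery of $g$ from $\Lambda_g$, up to diffeomorphisms fixing $\Sigma$.

Nothing can be recovered in a region that waves from $\Sigma$ cannot enter, or cannot leave. To exclude such regions, we call $g$ \emph{fully visible} if every interior point of $\M$ lies on a piecewise smooth future directed timelike curve that begins and ends on $\Sigma$. We call $g$ and $\tilde g$ \emph{conformally equivalent} if there are a diffeomorphism $\phi:\M\to\M$ and $f\in C^\infty(\M)$ with
\begin{equation}\label{confeq}
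\phi^*\tilde g=e^{2f}g,\qquad \phi|_\Sigma=\id .
\end{equation}
A weak form of the uniqueness question disregards the conformal factor and asks only for the causal structure: are two fully visible metrics with the same DN map conformally equivalent? We answer this in the negative, first on a Euclidean domain.

\begin{Theorem}[Full data on a spherical shell]\label{thm_shell}
Let $M=\{x\in\R^n:1\le|x|\le2\}$, $n\ge2$, and let $1<r_1<r_2<2$. There is a smooth family $g_s$, $s\in[0,1]$, of fully visible metrics of the form \eqref{metric} such that
\[
\Lambda_{g_s}=\Lambda_{g_0}\quad\text{for all }s,
\]
while $g_s$ and $g_{s'}$ are not conformally equivalent for $s\ne s'$. Each $g_s$ satisfies $g_s(\p_t,\p_t)\le0$ and equals the Minkowski metric outside $\{r_1<|x|<r_2\}$. Moreover, every point of $\M$ lies on a null geodesic of $g_s$ that runs from the inner boundary to the outer one.
\end{Theorem}

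Eskin \cite{E08,E10} proved that a time independent metric on a Euclidean domain is determined by its DN map, up to a change of variables, provided that $g(\p_t,\p_t)<0$. By Theorem~\ref{thm_shell} this inequality cannot be relaxed to $g(\p_t,\p_t)\le0$, even if the metric is fully visible and only its conformal class is sought.

For a general $M$ we make the following topological assumption.
\begin{itemize}
\item[(H)] The interior of $M$ contains a closed, connected, two-sided hypersurface $Y$ such that every component of $M\setminus Y$ meets $\p M$.
\end{itemize}
If $\p M$ is disconnected, then (H) holds with $Y$ parallel to one of its components. It also holds whenever $M$ contains a non-separating two-sided closed hypersurface. An example with connected boundary is the $n$-torus with a ball removed.

\begin{Theorem}[Full data on a manifold]\label{thm_mfd}
Assume {\rm(H)}. Let $\gamma_0$ be a Riemannian metric on $M$, let $V$ be a neighborhood of $Y$, and let $N\ge1$. There are families of fully visible metrics of the form \eqref{metric}, equal to $-dt^2+\gamma_0$ outside $\R\times V$, of the following two kinds:
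\begin{itemize}
\item[(a)] a smooth family $g_s$, $s\in[0,1]^N$, with $g_s(\p_t,\p_t)\le0$;
\item[(b)] a family $g_s$, $s\in\{0,1,\dots,N\}$, such that zero is a regular value of the function $g_s(\p_t,\p_t)$.
\end{itemize}
In each family all the metrics have the same DN map, and $g_s$ and $g_{s'}$ are not conformally equivalent for $s\ne s'$.
\end{Theorem}

Part (a) rules out local uniqueness as well. Part (b) shows that the failure of uniqueness does not require $g(\p_t,\p_t)$ to vanish to high order.

One could hope to recover the conformal class by measuring other fields. For a $k$-form $u$, $0\le k\le n+1$, consider the equation
\begin{equation}\label{KG}
\big(d\delta_g+\delta_gd+\mu+\xi R(g)\big)u=0,
\end{equation}
where $\delta_g$ is the codifferential, $R(g)$ is the scalar curvature and $\mu,\xi\in\R$, and the system
\begin{equation}\label{Maxwell}
du=0,\qquad \delta_gu=0 .
\end{equation}
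For $k=0$, \eqref{KG} includes the Klein--Gordon equation with any mass and the conformal wave equation. For $k=2$, \eqref{Maxwell} is Maxwell's system.

\begin{Theorem}[Other linear fields]\label{thm_fields}
Each of the families in Theorems~\ref{thm_shell} and~\ref{thm_mfd} can be chosen so that its members coincide outside $\R\times K$, for a compact set $K$ in the interior of $M$, and have the following property. Let $g$ and $\tilde g$ be two members, and consider any one of the equations \eqref{KG}, \eqref{Maxwell}. Let $u$ be a smooth $k$-form on $\M$ that vanishes for $t\ll0$ and solves the equation for $g$ on $\R\times K$. Then there is a smooth $k$-form $\tilde u$ on $\M$ that vanishes for $t\ll0$, solves the equation for $\tilde g$ on $\R\times K$, and satisfies
\[
\tilde u=u\quad\text{outside }\R\times K .
\]
\end{Theorem}

Hence no experiment with these fields that starts from rest can tell $g$ from $\tilde g$, whatever boundary conditions, sources and receivers are used outside $K$.

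The three theorems rest on one commutation relation. Near $Y$ our metrics are
\begin{equation}\label{gw}
g_w=-dt^2+(dx-w(x)\,dt)^2+h ,
\end{equation}
where $x\in\R$ and $h$ is a Riemannian metric on $Y$. We call $a$ a \emph{sonic point} if $w(a)=1$. Waves cross the hypersurface $\{x=a\}$, but only in the direction of increasing $x$. The layer between two sonic points therefore acts on its surroundings only through a transmission operator $T$, which maps the trace of a wave on the first hypersurface to its trace on the second. We prove that
\[
TT'=T'T
\]
for any two layers. Consequently layers can be permuted without changing the waves outside them, see Proposition~\ref{prop_rearr}. On the other hand, a permutation that changes $w$ changes the conformal class, see Proposition~\ref{prop_nonconf}.

The construction has two limitations. The null generators of the hypersurfaces $\{x=a\}$ never meet $\Sigma$, so our metrics are trapping. Also, if $Y$ encloses a region without boundary points, then the layers lie in a black or white hole. We thus prove nothing about non-trapping metrics, or about fully visible metrics over a ball.

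Let us compare the theorems with earlier counterexamples. Eskin \cite{E10} observed that black and white holes cause non-uniqueness. In \cite[Sec.~6]{E11} he showed that the data determine the ergosphere, where $\p_t$ ceases to be timelike, and stated the recovery of the metric in this setting as an open problem. Oksanen and Sarkkinen \cite{OS} gave smooth counterexamples with data on an infinite cylinder. There the metric is changed in a set that is causally unreachable from the boundary, to the future or to the past. The examples of Liimatainen and Oksanen \cite{LO} concern partial data, and their metrics are conformal to each other. We are not aware of earlier examples of fully visible metrics that have the same full DN map and different conformal classes.

Two Riemannian constructions are related to ours. Sliding a bump along a flat cylinder is a known way to produce non-isometric manifolds with the same lens data, see \cite{Croke}. Our continuous families use the same idea. For waves the position of such a bump is revealed by its echo, and the sonic hypersurfaces remove the echo. They reduce full data to transmission data, and in this respect our examples resemble those of Ylinen \cite{Yl} for disjoint source and receiver sets, which are obtained from one-dimensional transfer matrices.

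We end with a brief account of what can be recovered. For metrics $-dt^2+\gamma$ the problem was solved by Belishev and Kurylev \cite{BK}, and recently separable time dependent wave speeds were treated in \cite{CJLT}. For general metrics, the DN map determines under suitable assumptions the lens relation of light rays \cite{SY}. Uniqueness within a known conformal class holds under curvature bounds \cite{AFO}. Among compactly supported perturbations of the Minkowski metric, uniqueness holds if one of the two metrics is the Minkowski metric \cite{ORS1}, or close to it \cite{ORS2}. For semilinear wave equations the conformal class of the visible region is recovered in \cite{KLU,HUZ} by using interactions of waves.

\section{Commuting layers}

In this section $(Y,h)$ is a closed Riemannian manifold, $w\in C_0^\infty(\R)$, and $g_w$ is the metric \eqref{gw} on $\R_t\times\R_x\times Y$. The inverse metric is $-(\p_t+w\p_x)^2+\p_x^2+h^{-1}$, and $|g_w|=|h|$. Hence
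\[
\square_{g_w}=\p_t^2+2w\p_t\p_x+(w^2-1)\p_x^2+w'\p_t+2ww'\p_x-\Delta_h .
\]
In order to cover \eqref{KG} as well, we work with a slightly larger class of operators. Fix a vector bundle $E$ over $Y$ and a second order differential operator $A$ on $E$ with principal part $-h^{jk}\p_j\p_k$. Fix also three real polynomials $\beta_0,\beta_1,\beta_2$ in three variables, put $b_j=\beta_j(w,w',w'')$, and define
\begin{equation}\label{Pw}
P_w=\p_t^2+2w\p_t\p_x+(w^2-1)\p_x^2+b_0\p_t+b_1\p_x+b_2+A .
\end{equation}
This operator acts on sections of $E$ depending on $(t,x)$, and it is normally hyperbolic for $g_w$.

By a \emph{solution on an interval} $I$ we mean a smooth section $u$ over $\R\times I\times Y$ with $P_wu=0$ and $u=0$ for $t\le0$. Let $\F$ be the Fr\'echet space of smooth sections of $E$ over $\R\times Y$ that vanish for $t\le0$. We identify a smooth section over $\R\times I\times Y$ that vanishes for $t\le0$ with a smooth map $I\to\F$, and write $u(x)$ for its value at $x$.

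We first record that nothing travels backwards across a sonic point.

\begin{Lemma}\label{lem_oneway}
For each $F\in C^\infty(\R;\F)$ there is a unique $v\in C^\infty(\R;\F)$ with $P_wv=F$. If $w(a)=1$ and $F(x)=0$ for $x\le a$, then $v(x)=0$ for $x\le a$.
\end{Lemma}

\begin{proof}
A causal curve, parametrized by $t$, satisfies
\begin{equation}\label{causal}
(\dot x-w(x))^2+|\dot y|_h^2\le1 .
\end{equation}
As $w$ is bounded and $Y$ is compact, the level sets of $t$ are Cauchy surfaces. On a globally hyperbolic manifold, a smooth solution of a normally hyperbolic equation is determined by its Cauchy data, and for a compactly supported smooth source there is a smooth solution supported in the causal future of the support of the source \cite[Sec.~3.2 and 3.4]{BGP}. This gives uniqueness. For existence, split $F$ by a locally finite partition of unity with compact supports and add the corresponding solutions. The sum is locally finite, because the causal past of a compact set meets $\{t\ge0\}$ in a compact set.

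Let $w(a)=1$. By \eqref{causal} we have $\dot x\ge w(x)-1\ge-C|x-a|$. Gr\"onwall's inequality shows that a future directed causal curve starting in $\{x\ge a\}$ stays there. So if $F$ is supported in this set, then so is $v$.
\end{proof}

\begin{Lemma}\label{lem_jets}
Let $w(a)=1$ and $\varphi_0\in\F$. There is exactly one sequence $\varphi_1,\varphi_2,\ldots\in\F$ such that the formal power series $\sum_{j\ge0}\varphi_j(x-a)^j/j!$ is annihilated by $P_w$.
\end{Lemma}

\begin{proof}
Apply $\p_x^j$ to the equation and set $x=a$. The coefficient of $\varphi_{j+2}$ is $w(a)^2-1=0$, and what remains is
\[
\big(2\p_t+2jw'(a)+b_1(a)\big)\varphi_{j+1}=\sum_{i=0}^jQ_{ji}\varphi_i,\qquad j=0,1,\dots,
\]
where the $Q_{ji}$ are polynomials in $\p_t$ and $A$ with constant coefficients. Given $\varphi_0,\dots,\varphi_j\in\F$, this ordinary differential equation in $t$ has a unique solution $\varphi_{j+1}\in\F$.
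\end{proof}

We will use Borel's lemma in the following form: any sequence $\varphi_j\in\F$ is the sequence of derivatives at $x=a$ of some element of $C^\infty(\R;\F)$. Indeed, after a partition of unity in $t$, the usual series $\sum_j\chi((x-a)/\varepsilon_j)\varphi_j(x-a)^j/j!$ applies, and all its terms vanish for $t\le0$.

The next lemma solves a characteristic initial value problem by reducing it to a Cauchy problem, as in \cite{Rendall}.

\begin{Lemma}\label{lem_goursat}
Let $a<b$ and $w(a)=w(b)=1$. For each $\varphi\in\F$ there is a unique solution $u$ on $[a,b]$ with $u(a)=\varphi$. The operator
\[
T:\F\to\F,\qquad T\varphi=u(b),
\]
is linear and continuous.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem_jets} and Borel's lemma there is $u_1\in C^\infty(\R;\F)$ such that $u_1(a)=\varphi$ and $P_wu_1$ vanishes to infinite order at $x=a$. Define $F=-P_wu_1$ for $x\ge a$ and $F=0$ for $x\le a$. Then $F$ is smooth, and the section $v$ given by Lemma~\ref{lem_oneway} satisfies $v(a)=0$. The restriction of $u_1+v$ to $[a,b]$ is the required solution.

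Suppose that $u$ is a solution on $[a,b]$ with $u(a)=0$. By Lemma~\ref{lem_jets} it vanishes to infinite order at $a$. Extend it by zero to $x<a$, and by Borel's lemma to $x>b$. We obtain $u\in C^\infty(\R;\F)$ with $P_wu=0$ for $x\le b$. Since $w(b)=1$, Lemma~\ref{lem_oneway} gives $u=0$ for $x\le b$. This proves uniqueness.

The solutions on $[a,b]$ form a closed subspace of the Fr\'echet space $C^\infty([a,b];\F)$, and $u\mapsto u(a)$ is a continuous linear bijection from this subspace onto $\F$. Its inverse is continuous by the open mapping theorem, and hence so is $T$.
\end{proof}

We call the restriction of $w$ to an interval with sonic endpoints a \emph{layer}, and $T$ its \emph{transmission operator}. The coefficients of $P_w$ depend on $x$ only through $w,w',w''$. Therefore $T$ depends only on the layer, and it is unchanged when the layer is translated in $x$.

\begin{Lemma}\label{lem_commute}
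The transmission operators $T$ and $T'$ of any two layers commute.
\end{Lemma}

\begin{proof}
Let $B:\F\to\F$ be a continuous linear operator that commutes with $\p_t$ and $A$. We claim that $BT=TB$. Let $u$ be the solution on the first layer $[a,b]$ with $u(a)=\varphi$. The map $x\mapsto Bu(x)$ is smooth, and $\p_x$ commutes with $B$. As $w$ and $b_j$ are scalar functions of $x$ alone, \eqref{Pw} gives $P_wBu=BP_wu=0$. Thus $Bu$ is the solution with the value $B\varphi$ at $a$, and
\[
TB\varphi=Bu(b)=BT\varphi .
\]
The claim holds equally for $T'$. Taking $B=\p_t$ and $B=A$, we find that $T'$ commutes with $\p_t$ and $A$. We may then take $B=T'$ in the claim for $T$.
\end{proof}

Let $x_0<x_1<\dots<x_\ell$ be sonic points of $w$. Cut the graph of $w$ at these points, and translate the $\ell$ layers so that they fill $[x_0,x_\ell]$ in some other order. Leave $w$ unchanged outside $[x_0,x_\ell]$. If the resulting function $\tilde w$ is smooth, we call it a \emph{rearrangement} of $w$ on $[x_0,x_\ell]$.

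\begin{Proposition}\label{prop_rearr}
Let $\tilde w$ be a rearrangement of $w$ on $[x_0,x_\ell]$, and let $I$ be an open interval containing $[x_0,x_\ell]$. For every solution $u$ of $P_wu=0$ on $I$ there is a unique solution $\tilde u$ of $P_{\tilde w}\tilde u=0$ on $I$ such that
\[
\tilde u(x)=u(x),\qquad x\in I\setminus[x_0,x_\ell].
\]
\end{Proposition}

\begin{proof}
Let $T_j$ be the transmission operator of $w$ on $[x_{j-1},x_j]$. The uniqueness in Lemma~\ref{lem_goursat} gives
\[
u(x_\ell)=T_\ell\cdots T_1u(x_0).
\]
Let $x_0=\tilde x_0<\dots<\tilde x_\ell=x_\ell$ be the endpoints of the translated layers. The transmission operator of $\tilde w$ on $[\tilde x_{j-1},\tilde x_j]$ is $T_{\sigma(j)}$ for a permutation $\sigma$.

Put $\tilde u=u$ for $x\le x_0$. Successively for $j=1,\dots,\ell$, define $\tilde u$ on $[\tilde x_{j-1},\tilde x_j]$ as the solution for $\tilde w$ that takes the value already assigned at $\tilde x_{j-1}$. By Lemma~\ref{lem_goursat} this is possible and is the only possible choice. By Lemma~\ref{lem_commute},
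\[
\tilde u(x_\ell)=T_{\sigma(\ell)}\cdots T_{\sigma(1)}u(x_0)=u(x_\ell).
\]
So we can put $\tilde u=u$ also for $x\ge x_\ell$.

It remains to check that $\tilde u$ is smooth at the points $\tilde x_j$. It is smooth up to $\tilde x_j$ from either side, and the two one-sided Taylor series in $x$ have the same constant term. Since $\tilde w$ is smooth, both series solve the same formal equation $P_{\tilde w}\tilde u=0$. As $\tilde w(\tilde x_j)=1$, they coincide by Lemma~\ref{lem_jets}.
\end{proof}

\section{Conformal maps fixing the boundary}

We now return to $M$ and assume (H). Choose a product neighborhood of $Y$ in the interior of $M$, and a smaller closed product neighborhood
\[
K=[x_-,x_+]\times Y
\]
inside it. If $J\subset[x_-,x_+]$ is a nonempty closed interval, then $M\setminus(J\times Y)$ is diffeomorphic to $M\setminus Y$. In particular,
\begin{equation}\label{components}
\text{every component of }M\setminus(J\times Y)\text{ meets }\p M .
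\end{equation}
Fix a Riemannian metric $\gamma$ on $M$ that has the form $dx^2+h$ on $K$. By a \emph{profile} we mean a non-negative function $w\in C_0^\infty((x_-,x_+))$. We denote by $g_w$ the metric \eqref{metric} on $\M$ with $W=w(x)\p_x$ in $K$ and $W=0$ elsewhere. On $\R\times K$ it is given by \eqref{gw}.

\begin{Proposition}\label{prop_nonconf}
If $w$ and $\tilde w$ are profiles such that $g_w$ and $g_{\tilde w}$ are conformally equivalent, then $w=\tilde w$.
\end{Proposition}

We need to know that a conformal map fixing $\Sigma$ is the identity as far as the two metrics agree. For a single metric this is \cite[Prop.~3.1]{LO}. The lemma below is a local version, proved by the same system of ordinary differential equations.

\begin{Lemma}\label{lem_rigid}
Let $g$ and $\tilde g$ be metrics of the form \eqref{metric} that coincide on a connected open set $U\subset\M$ meeting $\Sigma$. If $\phi$ and $f$ satisfy \eqref{confeq}, then $\phi=\id$ on $U$.
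\end{Lemma}

\begin{proof}
Let $\Gamma,\tilde\Gamma$ be the Christoffel symbols and $S,\tilde S$ the Schouten tensors of $g,\tilde g$. The latter are defined since $\dim\M\ge3$. The map $\phi$ is an isometry from $e^{2f}g$ to $\tilde g$. The formulas for a conformal change of metric \cite[Th.~1.159]{Besse} therefore give, in local coordinates,
\begin{align}
\p_k\p_l\phi^a&=\big(\Gamma^i_{kl}+\delta^i_k\p_lf+\delta^i_l\p_kf-g_{kl}g^{ij}\p_jf\big)\p_i\phi^a-(\tilde\Gamma^a_{bc}\circ\phi)\,\p_k\phi^b\p_l\phi^c,\label{ode1}\\
\nabla df&=df\otimes df-\tfrac12g(df,df)\,g+S-\phi^*\tilde S,\label{ode2}
\end{align}
where $\nabla$ is the connection of $g$.

Consider a point of $U\cap\Sigma$. There $d\phi$ is the identity on $T\Sigma$ and $g=\tilde g$, so $f=0$. Hence $d\phi$ is a linear isometry that fixes the non-degenerate hyperplane $T\Sigma$ pointwise. It maps inward vectors to inward vectors, and so $d\phi=\id$. Now use \eqref{ode1} in boundary normal coordinates, with $k,l$ tangential and $a$ normal. The left-hand side vanishes and the Christoffel symbols cancel, which leaves $g_{kl}\p_\nu f=0$. We conclude that
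\[
(\phi,d\phi,df)=(\id,\id,0)\quad\text{on }U\cap\Sigma .
\]

Along a smooth curve, \eqref{ode1} and \eqref{ode2} give a first order system of ordinary differential equations for $(\phi,d\phi,df)$ with a smooth right-hand side. If the curve lies in $U$, then $(\id,\id,0)$ solves the same system, because $g=\tilde g$ on $U$. Every point of $U$ is joined to $U\cap\Sigma$ by such a curve, and the claim follows from uniqueness for this system.
\end{proof}

For a profile $w$ and a point $x_*\in[x_-,x_+]$, introduce on $\R\times K$ the coordinate
\[
v=t-\int_{x_*}^x\frac{dz}{1+w(z)} .
\]
Factoring $-dt^2+(dx-w\,dt)^2=-\big((1+w)dt-dx\big)\big((1-w)dt+dx\big)$, we get
\begin{equation}\label{EF}
g_w=-(1-w(x)^2)\,dv^2-2\,dv\,dx+h .
\end{equation}
In the coordinates $(v,x,y)$ all the components $g_{xa}$ are constant and $g_{xx}=0$. Hence the $x$-lines are null geodesics.

\begin{proof}[Proof of Proposition~\ref{prop_nonconf}]
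Let $\phi$ and $f$ satisfy \eqref{confeq} with $g=g_w$ and $\tilde g=g_{\tilde w}$. Suppose that $w\ne\tilde w$, and set
\[
x_*=\inf\{x:w(x)\ne\tilde w(x)\}\in(x_-,x_+).
\]
The two metrics agree outside $\R\times[x_*,x_+]\times Y$. By \eqref{components}, Lemma~\ref{lem_rigid} and continuity, $\phi=\id$ on $\R\times[x_-,x_*]\times Y$.

We use the coordinates \eqref{EF} of $w$ in the domain of $\phi$, and those of $\tilde w$ in its target. They agree for $x\le x_*$. Fix a point $p$ with $x(p)=x_*$. As $\phi(p)=p$, a small coordinate box around $p$ is mapped into the interior of $\R\times K$. Each $x$-line in the box is mapped to a reparametrized null geodesic of $g_{\tilde w}$, since $\phi$ is conformal. The part of the line with $x\le x_*$ is fixed, so its whole image lies on the $x$-line with the same $v$ and $y$. Thus in the box
\[
\phi(v,x,y)=(v,\psi(v,x,y),y),
\]
where $\psi=x$ for $x\le x_*$. Now \eqref{confeq} reads
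\[
-(1-\tilde w(\psi)^2)\,dv^2-2\,dv\,d\psi+h=e^{2f}\big(-(1-w(x)^2)\,dv^2-2\,dv\,dx+h\big).
\]
Evaluating on vectors tangent to $Y$, which has positive dimension, gives $f=0$. The coefficient of $dv\,dx$ then gives $\p_x\psi=1$, so $\psi=x$ in the box. Finally, the coefficient of $dv^2$ gives $\tilde w^2=w^2$ near $x_*$. Profiles are non-negative, and so $\tilde w=w$ near $x_*$. This contradicts the definition of $x_*$.
\end{proof}

\section{Construction of the metrics}

We keep the notation of the previous section.

\begin{Lemma}\label{lem_visible}
For every profile $w$ the metric $g_w$ is fully visible.
\end{Lemma}

\begin{proof}
A curve $t\mapsto(t,c(t))$ is timelike if $|\dot c-W|_\gamma<1$. This holds for every path $c$ of speed $1/2$ in the region where $W=0$. It also holds for the paths in $K$ with $y$ constant and $\dot x=w(x)+1/2$. Since $w\ge0$, the latter run from $(x_-,y)$ to $(x_+,y)$ in finite time.

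Choose a nonempty closed interval $J\subset(x_-,x_+)$ containing $\supp w$. By \eqref{components}, each point outside $J\times Y$ can be joined to $\p M$ by a path avoiding $J\times Y$, and this path can be traversed in both directions. For a point $(x,y)\in J\times Y$, we go in this way from $\p M$ to $(x_-,y)$, then through $(x,y)$ to $(x_+,y)$, and then to $\p M$. After a translation in $t$, these curves pass through any given interior point of $\M$.
\end{proof}

We say that two profiles are \emph{related} if one is obtained from the other by finitely many rearrangements on compact subintervals of $(x_-,x_+)$.

\begin{Proposition}\label{prop_data}
If $w$ and $\tilde w$ are related profiles, then the conclusion of Theorem~\ref{thm_fields} holds for $g=g_w$ and $\tilde g=g_{\tilde w}$. In particular, $\Lambda_{g_w}=\Lambda_{g_{\tilde w}}$.
\end{Proposition}

\begin{proof}
It is enough to consider one rearrangement, on an interval $[x_0,x_\ell]\subset I=(x_-,x_+)$. The metrics are independent of $t$, so we may assume that $u=0$ for $t\le0$.

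By Lemma~\ref{lem_forms} in the appendix, equation \eqref{KG} on $\R\times K$ splits into four equations of the form \eqref{Pw} for the components of $u$. Apply Proposition~\ref{prop_rearr} to each component, and let $\tilde u$ be the form that has the resulting components with respect to $\tilde w$. Outside $[x_0,x_\ell]$ both the profiles and the components agree, and so $\tilde u=u$ there. We extend $\tilde u$ by $u$ to all of $\M$. This proves the claim for \eqref{KG}. Proposition~\ref{prop_rearr} also shows that a solution of \eqref{KG} for $\tilde g$ on $\R\times I\times Y$ is zero if it vanishes for $t\le0$ and for $x\notin[x_0,x_\ell]$.

Suppose that $u$ solves \eqref{Maxwell}. Then it solves \eqref{KG} with $\mu=\xi=0$, and we construct $\tilde u$ as above. The operators $d$ and $\delta_{\tilde g}$ commute with $d\delta_{\tilde g}+\delta_{\tilde g}d$. Hence $d\tilde u$ and $\delta_{\tilde g}\tilde u$ solve \eqref{KG} for $\tilde g$ on $\R\times I\times Y$. They vanish for $t\le0$, and for $x\notin[x_0,x_\ell]$ they equal $du=0$ and $\delta_gu=0$. By the uniqueness just noted, $\tilde u$ solves \eqref{Maxwell}.

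Finally, let $u$ be the solution of \eqref{ibvp} for $g$, and take $k=0$ and $\mu=\xi=0$. Then $\tilde u$ solves \eqref{ibvp} for $\tilde g$ with the same boundary value. Near $\Sigma$ we have $\tilde u=u$ and $\tilde g=g$, so $\Lambda_{\tilde g}u_0=\Lambda_gu_0$.
\end{proof}

It remains to exhibit distinct related profiles. An increasing affine change of the variable $x$ takes rearrangements to rearrangements. We may therefore describe the profiles on $\R$, and afterwards compress them into $(x_-,x_+)$ by one such change.

\begin{proof}[Proof of Theorem~\ref{thm_mfd}]
Choose $K$ in the interior of $V$. Using a partition of unity, choose $\gamma$ so that $\gamma=dx^2+h$ on $K$ and $\gamma=\gamma_0$ outside $V$.

For (a), let $\chi\in C_0^\infty(\R)$ and $\kappa\in C_0^\infty((0,1))$ take values in $[0,1]$, with $\chi=1$ on $[0,2N]$ and $\kappa$ not identically zero. For $s=(s_0,\dots,s_{N-1})\in[0,1]^N$ define
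\begin{equation}\label{ws}
w_s(x)=\chi(x)-\sum_{j=0}^{N-1}\kappa(x-2j-s_j).
\end{equation}
The $j$th term of the sum is supported in $(2j,2j+2)$. Hence $0\le w_s\le1$, and $w_s\ne w_{s'}$ for $s\ne s'$. Suppose that $s$ and $s'$ differ only in the $j$th entry, with $s_j<s_j'$. The adjacent intervals
\[
[2j+s_j,\ 2j+1+s_j]\quad\text{and}\quad[2j+1+s_j,\ 2j+1+s_j']
\]
have sonic endpoints, and $w_s=1$ on the second one. Interchanging these two layers turns $w_s$ into $w_{s'}$. Changing one entry at a time, we see that all the $w_s$ are related.

For (b), choose $\omega\in C_0^\infty(\R)$ such that
\[
\omega(x)=1+\tfrac12\sin(2\pi x),\qquad -\tfrac14\le x\le N+\tfrac74,
\]
and $0\le\omega<1$ elsewhere. Let $\kappa\in C_0^\infty((0,\frac12))$ be non-negative and not identically zero, and define
\[
w_s(x)=\omega(x)+\kappa(x-s),\qquad s=0,1,\dots,N .
\]
These functions are distinct and non-negative. The second term is supported where $\omega>1$. So the sonic points of $w_s$ are the multiples of $1/2$ in $[0,N+\frac32]$, and $w_s'=\pm\pi$ at these points. Thus zero is a regular value of $w_s^2-1$. For $s<N$, interchanging the layers $[s,s+1]$ and $[s+1,s+2]$ turns $w_s$ into $w_{s+1}$, and so all the $w_s$ are related.

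In both cases we set $g_s=g_{w_s}$. The function $g_s(\p_t,\p_t)$ equals $w_s^2-1$ on $\R\times K$ and $-1$ elsewhere, so it has the stated properties. The metrics are fully visible by Lemma~\ref{lem_visible} and have the same DN map by Proposition~\ref{prop_data}. By Proposition~\ref{prop_nonconf}, no two of them are conformally equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_shell}]
Use polar coordinates $(r,y)$, and let $h_0$ be the round metric on $S^{n-1}$. Choose $r_1<x_-<x_+<r_2$ and a smooth positive function $\rho$ on $[1,2]$ that is constant on $[x_-,x_+]$ and satisfies $\rho(r)=r$ outside $(r_1,r_2)$. The metric
\[
\gamma=dr^2+\rho(r)^2h_0
\]
is Euclidean outside $\{r_1<r<r_2\}$, and it is a product on $K=[x_-,x_+]\times S^{n-1}$, with $x=r$. Assumption (H) holds for any sphere $Y=\{r=\mathrm{const}\}$ in $K$. We take $g_s=g_{w_s}$, where $w_s$ are the profiles \eqref{ws} with $N=1$. All the claims except the last one follow as in the previous proof.

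For the last claim, let $v=t-\int_1^r(1+w_s(z))^{-1}dz$. As in \eqref{EF},
\[
g_s=-(1-w_s(r)^2)\,dv^2-2\,dv\,dr+\rho(r)^2h_0
\]
on all of $\M$. The $r$-lines of these coordinates are null geodesics. They run from $r=1$ to $r=2$ and cover $\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_fields}]
In each of the families constructed above any two profiles are related, and so Proposition~\ref{prop_data} applies.
\end{proof}

\appendix
\section{The wave operator on forms}

For the metric \eqref{gw} we put $\theta^\pm=dt\pm(dx-w\,dt)$. Every $k$-form on $\R^2\times Y$ can be written uniquely as
\[
u=u^{(0)}+\theta^+\wedge u^{(+)}+\theta^-\wedge u^{(-)}+dt\wedge dx\wedge u^{(2)},
\]
where the four \emph{components} are forms on $Y$, of degrees $k$, $k-1$, $k-1$ and $k-2$, that depend on $(t,x)$. Components whose degree is negative or exceeds $\dim Y$ are absent.

\begin{Lemma}\label{lem_forms}
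For $g=g_w$, the operator in \eqref{KG} acts on each component separately, as an operator of the form \eqref{Pw}. The corresponding $E$, $A$ and $\beta_j$ do not depend on $w$.
\end{Lemma}

\begin{proof}
We have $g_w=q+h$, where $q=-dt^2+(dx-w\,dt)^2$. Write $L=d\delta+\delta d$ for each of the metrics $g_w$, $q$ and $h$. For a form $\alpha$ on $\R^2$ and a form $\eta$ on $Y$, the product structure gives
\[
L_{g_w}(\alpha\wedge\eta)=(L_q\alpha)\wedge\eta+\alpha\wedge L_h\eta .
\]
Sums of such products realize all jets at a point, so this identity determines $L_{g_w}$.

The operator $L_q$ preserves degrees and commutes with the Hodge star of $q$. For the orientation $dt\wedge dx$ we have $*\theta^\pm=\mp\theta^\pm$. Hence $L_q$ preserves each of the four line bundles spanned by $1$, $\theta^+$, $\theta^-$ and $dt\wedge dx$. On the coefficient of each it acts as a scalar operator with principal part
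\[
-q^{ab}\p_a\p_b=\p_t^2+2w\p_t\p_x+(w^2-1)\p_x^2 .
\]
Since $\det q=-1$ and $\theta^+\wedge\theta^-=-2\,dt\wedge dx$, the entries of $q$, of $q^{-1}$, of the coframe $\theta^\pm$ and of its dual frame are all polynomials in $w$. They are differentiated at most twice in $d\delta+\delta d$. The lower order coefficients are therefore fixed polynomials in $w,w',w''$.

Finally, $R(g_w)=(w^2)''+R(h)$. We include $\xi(w^2)''$ in $b_2$, let $E$ be the appropriate exterior power of $T^*Y$, and take $A=L_h+\mu+\xi R(h)$.
\end{proof}

\end{document}
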